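\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FK}{\mathsf K}
\newcommand{\FL}{\mathsf L}
\newcommand{\sO}{\mathcal O}
\newcommand{\bM}{\mathbf M}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{definition}
 \newtheorem{con}{Conjecture}
 \newtheorem{df}{Definition}
\theoremstyle{plain}
 \newtheorem{cor}{Corollary}
 \newtheorem{lemma}{Lemma}
 \newtheorem{prop}{Proposition}
 \newtheorem{thm}{Theorem}
\theoremstyle{remark}
 \newtheorem{exs}{Examples}

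\title{Finiteness of minimal models:\\ fibers and dominant maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The aim of this paper is to prove Theorems~\ref{flops} and~\ref{maps}. They strengthen Shokurov's weak form \cite[Theorem~6]{Sh} of Kawamata's Conjecture~\ref{conj}: a bounded set of klt weakly log canonical (wlc) models in one log birational class is finite up to log isomorphism. Shokurov assumed the LMMP and abundance. Serebrennikov \cite{Se1}, \cite{Se2} established the statement for all good models.

We weaken both of its hypotheses.
\begin{itemize}
\item The models need not be bounded. It is enough to bound a nef and big divisor on the generic fiber of the Iitaka contraction (Theorem~\ref{flops}).
\item The models need not be birational. It is enough that they are dominated by one pair of the same dimension and Kodaira dimension, through maps whose degree on that fiber is bounded (Theorem~\ref{maps}).
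\end{itemize}
For pairs of general type both conditions on the fiber are empty, and Theorem~\ref{maps} is a log version of the Iitaka--Severi finiteness theorem \cite{Ma}, \cite{HM}. Thus Theorem~\ref{maps} extends the latter theorem, for generically finite maps, to all Kodaira dimensions.

We do not prove Conjecture~\ref{conj}. The bound along the fibers remains a hypothesis, although it is automatic for fibers of dimension at most one (Corollary~\ref{special}).

The results are stated for good models, and their proofs do not use abundance. By the recently announced abundance theorem \cite{Op}, every projective klt wlc model is good.

\section{Adjunction}

The ground field is $\C$, unless a function field is indicated. Pairs are projective, and their boundaries are effective. A {\em divisor over\/} a variety is a divisorial valuation of its function field, and $a(E;X,B)$ denotes the log discrepancy. A {\em flop\/} is a crepant birational map of pairs.

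A {\em good model\/} is a klt pair $(X,B)$ with semiample $K_X+B$. This divisor defines the {\em Iitaka contraction}, and the dimension of its base is the Kodaira dimension $\kappa(X,B)$. A {\em $0$-pair\/} over a field is a geometrically connected klt pair with a $\Q$-boundary and with $K+B\sim_\Q0$.

For a nonzero rational $m$-canonical form $\sigma$, put
$$
\ell_E(\sigma)=1+\frac1m\ord_E\sigma .
$$
If $E'$ lies over $E$ in a finite extension of function fields, with ramification index $e(E'/E)$, then
\begin{equation}\label{hurwitz}
\ell_{E'}(\sigma)=e(E'/E)\,\ell_E(\sigma).
\end{equation}
Let $R(X,B)$ be the graded ring of rational $m$-canonical forms $\sigma$, $m\ge0$, with $\Div\sigma+mB\ge0$. Such forms satisfy $\ell_E(\sigma)\ge a(E;X,B)$. For a good model with a $\Q$-boundary,
\begin{equation}\label{ring}
a(E;X,B)=\min\ell_E(\sigma),
\end{equation}
where $\sigma$ runs over the nonzero forms of positive degree in $R(X,B)$.

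\begin{df}[Log maps and crepant maps]
A dominant rational map $\varphi\colon X\dashrightarrow Y$ of varieties of the same dimension is a {\em log map\/} $(X,\Delta)\dashrightarrow(Y,B)$ if $\varphi^*R(Y,B)\subseteq R(X,\Delta)$. For instance, if $B=0$ and $Y$ has canonical singularities, then every such $\varphi$ is a log map.

Let $(F,B)$ be a $0$-pair over a field $\FK$, and let $l(K_F+B)\sim0$. A {\em volume form\/} is a rational $l$-canonical form $\omega$ of $F/\FK$ with $\Div\omega=-lB$. For given $l$ it is unique up to $\FK^*$. A dominant rational $\FK$-map between $0$-pairs of the same dimension is {\em crepant\/} if it pulls a volume form back to a volume form.
\end{df}

Let $g\colon(Y,B)\to Z$ be a contraction of a klt pair with $K_Y+B\sim_\Q g^*D_Z$. Let $P$ be a divisor over $Z$, with uniformizer $t$. We say that $E$ lies {\em over\/} $P$ if $\ord_E$ restricts to a positive multiple of $\ord_P$. Put
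$$
a(P;Y/Z)=\inf_{E\text{ over }P}\frac{a(E;Y,B)}{\ord_E t}.
$$
The divisorial part of adjunction $B_{Z'}$ on a model $Z'$ of $Z$ has multiplicity $1-a(P;Y/Z)$ in $P$. We use the following facts.
\begin{description}
\item{\rm (A1)} On a sufficiently high smooth model $Z'$, the moduli part $\bM$ descends, the divisor $K_{Z'}+B_{Z'}+M_{Z'}$ is $\Q$-linearly equivalent to the pullback of $D_Z$, and $a(P;Z',B_{Z'})=a(P;Y/Z)>0$ for all $P$ \cite{Am04}.
\item{\rm (A2)} Up to $\sim_\Q$, the b-divisor $\bM$ depends only on the generic fiber up to flops, and it commutes with dominant base changes \cite[Proposition~3.1]{Am05}. In particular, it is defined for any $0$-pair over a function field.
\item{\rm (A3)} The b-divisor $\bM$ is b-semiample \cite[Theorem~1.5]{BFMT}.
\end{description}

\begin{lemma}\label{logmap}
Let $\varphi\colon(X,\Delta)\dashrightarrow(Y,B)$ be a log map of good models with $\Q$-boundaries and with the same Kodaira dimension. Let $X\to T$ and $Y\to Z$ be the Iitaka contractions, and put $\FK=\C(T)$, $\FL=\C(Z)$. Then:
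\begin{description}
\item{\rm (1)} $a(E';X,\Delta)\le e(E'/E)\,a(E;Y,B)$ for every $E'$ over $E$;
\item{\rm (2)} $\FL$ is a subfield of finite index in $\FK$, and $\varphi$ induces a crepant map of generic fibers $X_\FK\dashrightarrow Y_\FL\otimes_\FL\FK$;
\item{\rm (3)} $a(P';X/T)\le e(P'/P)\,a(P;Y/Z)$ for every $P'$ over $P$.
\end{description}
\end{lemma}

\begin{proof}
(1) follows from (\ref{hurwitz}) and (\ref{ring}).

(2) The fields $\FL$ and $\FK$ consist of the ratios of forms of equal degree in $R(Y,B)$ and $R(X,\Delta)$. Hence $\FL\subseteq\FK$, and the transcendence degrees are equal. The extension $\C(Y)/\FL$ is regular, so $\C(Y)\otimes_\FL\FK$ is a subfield of $\C(X)$. In a sufficiently divisible degree, a nonzero form of $R(Y,B)$ is the product of a volume form of the generic fiber and a form of the base. The same holds on $X$. This gives the crepant property.

(3) Take $E$ over $P$. There is a divisor $E'$ over $X$ which lies over both $E$ and $P'$. Indeed, for a Galois closure $\FK'$ of $\FK/\FL$, the group $\Gal(\FK'/\FL)$ acts on the field $\C(Y)\otimes_\FL\FK'$, fixes $\C(Y)$, and permutes transitively the divisors of $\FK'$ over $P$. For uniformizers $t,t'$ of $P,P'$ we have
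$$
e(P'/P)\ord_{E'}t'=e(E'/E)\ord_Et.
$$
Now divide (1) by $\ord_{E'}t'$ and take the infimum over $E$.
\end{proof}

We call the degree of the map in (2) the {\em fiber degree\/} of $\varphi$. It is equal to $\deg\varphi/[\FK:\FL]$.

Next we recall the weight function of Kontsevich and Soibelman; see \cite{MN}. Let $(F,B)$ be a $0$-pair over $\FK=\C(T)$ with a volume form $\omega$ of degree $l$. Let $P$ be a divisor over $T$ with uniformizer $t$, and let $\nu$ be a rational top form on $T$ with $\ell_P(\nu)=0$. For a divisor $E$ of the field $\FK(F)$ over $P$, put
$$
\wt_E\omega=\frac{\ell_E(\omega\otimes\nu^l)}{\ord_Et}.
$$
Multiplying $\omega$ by $u\in\FK^*$ adds $(\ord_Pu)/l$ to all these weights. We call $E$ {\em minimal\/} if it has the least weight among the divisors over $P$. This notion does not depend on $\omega$.

\begin{lemma}\label{weights}
\begin{description}
\item{\rm (1)} Let $\varphi\colon F'\dashrightarrow F$ be a crepant map, and let $E'$ lie over $E$. Then $\wt_{E'}\varphi^*\omega=\wt_E\omega$. In particular, $E'$ is minimal if and only if $E$ is.
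\item{\rm (2)} Let $\FK'/\FK$ be finite, let $P'$ lie over $P$, and let $E'$ be a divisor of $\FK'(F)$ over $P'$ and over $E$. Then $E'$ is minimal if and only if $E$ is.
\item{\rm (3)} The pair $(F,B)$ extends to a family over a smooth dense open $T^\circ\subseteq T$ with the following property. Let $\FK'/\FK$ be finite, and let $P'$ lie over a prime divisor of $T^\circ$. Then the fiber over $P'$ of the pulled back family is the only minimal divisor over $P'$, and it has multiplicity one.
\end{description}
\end{lemma}

\begin{proof}
By (\ref{hurwitz}), the weight is unchanged in (1) and is multiplied by $e(P'/P)$ in (2). In both cases every $E$ over $P$ has an extension $E'$ of the indicated kind.

For (3), choose $T^\circ$ so that the family has a fiberwise log resolution with irreducible fibers, and so that $\omega$ has no vertical zeros or poles on it. These properties survive base changes. Then $\ell_E(\omega\otimes\nu^l)$ is the log discrepancy of $E$ for the sum of the crepant subboundary and the smooth fiber. This subpair is plt. So the weight is $0$ for the fiber and is positive for every other $E$.
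\end{proof}

\section{Polarized $0$-pairs}

\begin{df}
A {\em $d$-triple\/} $(F,B,A)$ consists of a $0$-pair of dimension $r$, with integral $dB$, and an ample Weil divisor $A$ with $A^r\le d$.
\end{df}

We need three known results.
\begin{description}
\item{\rm (P1)} There is $l=l(r,d)$ such that $lA$ is very ample and $l(K_F+B)\sim0$ for all $d$-triples. This follows from Birkar's boundedness theorem \cite[Corollaries~1.4 and~1.6]{Bi}, the boundedness of indices in bounded klt families, and effective base point freeness \cite{Ko}.
\item{\rm (P2)} For a $0$-pair, $\Aut^0(F,B)$ is an Abelian variety of dimension $h^1(\sO_F)$ \cite{XuJ}. A big Cartier divisor $M$ is ample on a general orbit. Hence $a\mapsto a^*M-M$ is an isogeny $\Aut^0(F,B)\to\Pic^0F$.
\end{description}
We fix $l$ as in (P1), and replace it by a multiple when needed. An {\em isomorphism of triples\/} is a log isomorphism which preserves the class of $lA$ in the Picard group. The automorphism group of a triple is linear, and so it is finite by (P2).

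Let $(F,B)$ be a complex $0$-pair. Write a volume form as $h\nu^l$, where $\nu$ is a rational top form. The {\em root cover\/} $\widetilde F$ is a smooth projective model of the field $\C(F)(h^{1/l})$. By (\ref{hurwitz}) and the klt property, $\theta=h^{1/l}\nu$ is a regular top form on $\widetilde F$.

The line $\C\theta$ is a whole eigenspace in $H^{r,0}(\widetilde F)$ for the cyclic Galois group. Indeed, suppose that $u\theta$ is regular, with $u\in\C(F)$. Then $a(E;F,B)+\ord_Eu>0$ for each prime divisor $E\subset F$. Since $a(E;F,B)\le1$, the function $u$ has no poles.
\begin{description}
\item{\rm (P3)} Consider a projective family of $0$-pairs with a smooth family of root covers. If the line $\C\theta$ is flat for the Gauss--Manin connection, then the family becomes a product after a dominant generically finite base change. This is Ambro's theorem \cite[Proposition~2.1, Theorems~2.2 and~3.5]{Am05}.
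\end{description}

For birational maps, Serebrennikov \cite{Se1} combined (P3) with the birational invariance of a Hodge structure. A dominant map does not preserve this Hodge structure. It does give a Hodge class whose norm is bounded by the degree.

\begin{prop}\label{hodge}
Fix a smooth projective variety $W$ of dimension $r$. Up to isomorphism, there are only finitely many complex $d$-triples of dimension $r$ which admit a dominant rational map $W\dashrightarrow\widetilde F$ of degree at most $d$.
\end{prop}

\begin{proof}
Step 1. A family. We may assume that $r>0$. Embed each triple by $|lA|$. The dimension of the ambient space and the degrees of the cycles $F$ and $dB$ are bounded. So the triples give a set $\Sigma$ of points in a finite union of products of Chow varieties.

By Noetherian induction it suffices to prove the following: if $\Sigma$ is dense in an irreducible subvariety $S$, then a dense open subset of $S$ parameterizes isomorphic triples. After shrinking $S$ and an \'etale base change, $S$ is smooth and carries a family of $0$-pairs. It also carries a smooth projective family of their root covers, with the action of the cyclic group. Let $\mathbb H$ be the polarized variation of Hodge structure on the primitive integral cohomology of degree $r$ of the root covers, modulo torsion.

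Step 2. A bounded Hodge class. For a smooth projective $r$-fold $V$, let $\Tr V\subseteq H^r(V,\Q)$ be the smallest Hodge substructure whose complexification contains $H^{r,0}$. It is a birational invariant. It is primitive for every polarization, so the cup product polarizes it, up to sign. Morphisms of Hodge structures of weight $r$ preserve these substructures. Let $\Lambda$ be the lattice of integral classes in $\Tr W$.

Take $s\in\Sigma$. Resolve the given map by a birational morphism $p\colon W'\to W$ and a morphism $q\colon W'\to\widetilde F_s$ of degree $\delta\le d$. Then
$$
u_s=q_*p^*\colon\Lambda\to\mathbb H_s
$$
is an integral morphism of Hodge structures. Since $q_*q^*=\delta$, its complexified image contains $H^{r,0}(\widetilde F_s)$.

Let $u_s^\dagger$ be the adjoint map for the cup products. Then $u_s^\dagger u_s=p_*q^*q_*p^*$ on $\Tr W$, and this operator is $\delta$ times an idempotent. Its trace is the square of $u_s$ for the polarization of $\Hom(\Lambda,\mathbb H_s)$. Thus this square is at most $d\rk\Lambda$.

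Step 3. Isotriviality. By \cite[Theorem~1.1]{CDK}, the integral Hodge classes of bounded square in the fibers of $\Hom(\Lambda,\mathbb H)$ form an algebraic variety which is finite over $S$. The points $(s,u_s)$, $s\in\Sigma$, are therefore dense in some component dominating $S$. Replace $S$ by a dense open subset of this component which is \'etale over $S$.

We obtain a morphism of variations $u\colon\Lambda\to\mathbb H$ with a constant source. Its image is a constant subvariation. This image contains $H^{r,0}$ at one point, and hence at every point, because Hodge numbers are constant. So $H^{r,0}$ is a flat subbundle, and so is its eigenspace $\C\theta$.

By (P3), after a further base change the family of pairs is a product. The polarizations of its fibers are algebraically equivalent. By (P2), they differ by automorphisms of the pair. Hence the triples are isomorphic.
\end{proof}

\section{Twisted forms}

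For birational maps, the next proposition is close to Serebrennikov's finiteness of orbits of big divisors on a generic fiber \cite{Se2}.

\begin{prop}\label{forms}
Fix a $0$-pair $(F_0,B_0)$ over a function field $\FK=\C(T)$. Up to $\FK$-isomorphism, there are only finitely many $d$-triples over $\FK$ which admit a crepant $\FK$-map $F_0\dashrightarrow F$ of degree at most $d$.
\end{prop}

\begin{proof}
Step 1. Geometric finiteness. The field $\overline\FK$ is abstractly isomorphic to $\C$. Over it, a crepant map lifts to a map of root covers, and the degree does not increase. By Proposition~\ref{hodge}, the triples fall into finitely many $\overline\FK$-isomorphism classes.

Fix one class and a triple $F_1$ over $\FK$ in it. Let $G$ be the finite automorphism group scheme of $F_1$. Any other triple $F$ in the class is determined by the $G$-torsor $\Isom(F_1,F)$.

Choose $T^\circ$ as in Lemma~\ref{weights}(3) for both $F_0$ and $F_1$. Shrink it so that $G$ extends to a finite \'etale group scheme which acts faithfully on every fiber of the family of $F_1$. The set $T^\circ$ does not depend on $F$.

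Step 2. The torsor is unramified at every prime divisor $P\subset T^\circ$. Let $t$ be a uniformizer of $P$. The minimal divisor of $F_0$ over $P$ has multiplicity one. Let $E$ be its restriction to $\FK(F)$. Then $\ord_Et=1$, and $E$ is minimal by Lemma~\ref{weights}(1).

Take a finite Galois extension $\FK'/\FK$ which splits $G$ and the torsor. Choose a divisor $P'$ of $\FK'$ over $P$, with inertia group $I$. Choose also an isomorphism $F_1\otimes\FK'\cong F\otimes\FK'$. Then $\Gal(\FK'/\FK)$ acts on $\FK'(F_1)$ with the fixed field $\FK(F)$. This action is the standard one twisted by a cocycle $\rho$ with values in $G(\FK')$.

Let $E'$ be an extension of $E$ over $P'$. By Lemma~\ref{weights}(2) and (3), it is the fiber over $P'$ of the family of $F_1$. In particular,
$$
e(E'/E)=\frac{\ord_{E'}t}{\ord_Et}=e(P'/P)=|I|.
$$
The inertia group of $E'$ is contained in $I$ and has this order. So $I$ acts trivially on the residue field of $E'$.

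On the other hand, the standard action of $I$ on the fiber is trivial, so $\gamma\in I$ acts on the fiber as $\rho(\gamma)$. Faithfulness gives $\rho(I)=1$. Since $G$ is \'etale over $T^\circ$, the torsor is unramified at $P$.

Step 3. By purity, every torsor extends to a finite \'etale cover of $T^\circ$ of degree $|G|$. The group $\pi_1(T^\circ)$ is finitely generated, so there are only finitely many such covers. Thus one finite Galois extension $\FK''$ splits all our torsors. The set $H^1(\Gal(\FK''/\FK),G(\FK''))$ is finite.
\end{proof}

\section{Subfields}

The following is a log version of Maehara's rigidity argument \cite{Ma}.

\begin{prop}\label{subfields}
Let $T$ be a smooth projective variety, $\Theta$ a reduced simple normal crossing divisor on it, $m$ a positive integer, and $H=H^0(T,m(K_T+\Theta))$. Then only finitely many subfields $\FL\subseteq\C(T)$ of finite index have the following property: $\FL$ is generated over $\C$ by the ratios of a space $N\subseteq H$ of forms defined over $\FL$.
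\end{prop}

\begin{proof}
Step 1. Reduction to a curve. Suppose that infinitely many fields occur, and choose one space for each of them. Let $S$ be a positive-dimensional component of the closure of these spaces in a Grassmannian of $H$. A point $s\in S$ defines a rational map $\psi_s$ of $T$ and a field of ratios $\FL_s$.

After shrinking $S$, every $\psi_s$ is generically finite onto its image. Choose ratios $x_1,\dots,x_k$, $k=\dim T$, which are algebraically independent, and a nonzero form $h\,(dx_1\wedge\dots\wedge dx_k)^m$ in the space. The forms are defined over $\FL_s$ exactly when $h\in\FL_s$. This means that $\psi_s$ and $(\psi_s,h)$ have the same degree. The condition is constructible and holds on a dense set. So we may assume that it holds at all points of $S$, closed or not.

The closures of the relations $\psi_s(x)=\psi_s(y)$ in $T\times T$ form a flat family over a dense open subset of $S$. They determine the fields $\FL_s$, and conversely. Hence the family is not constant, and it is not constant over some curve in $S$.

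Let $C$ be the smooth projective model of that curve, and let $N_\eta\subseteq H\otimes\C(C)$ be the space at its generic point. Let $\FL_\eta\subseteq\C(T\times C)$ be generated over $\C(C)$ by the ratios of $N_\eta$.

Step 2. A direct image. Choose a smooth projective model $h\colon\mathcal Z\to C$ of $\FL_\eta$ such that $T\times C\dashrightarrow\mathcal Z$ contracts no divisor. After further blowups, there is a simple normal crossing divisor $\Sigma\subset\mathcal Z$ whose complement has a finite \'etale preimage in $(T\setminus\Theta)\times C$.

For a horizontal component $P$ of $\Sigma$, let $b_P$ be the largest element of $\frac1m\Z\cap[0,1]$ such that
\begin{equation}\label{bP}
e(P'/P)(1-b_P)\ge1
\end{equation}
for all prime divisors $P'\subset T\times C$ over $P$ with $P'\not\subset\Theta\times C$. Put $b_P=0$ for all other prime divisors of $\mathcal Z$, and
$$
D=\sum b_PP,\qquad \mathcal E=h_*\sO_{\mathcal Z}(m(K_{\mathcal Z/C}+D)).
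$$
By (\ref{hurwitz}) and (\ref{bP}), pulling back forms gives an inclusion $\mathcal E\subseteq H\otimes\sO_C$. Here we use that every prime divisor of $T\times C$, vertical or not, lies over a prime divisor of $\mathcal Z$.

Conversely, $N_\eta\subseteq\mathcal E_\eta$. Indeed, let $\tau\in N_\eta$ be nonzero, and let $P\subset\mathcal Z$ be a horizontal prime divisor. A log pluricanonical form has $\ell\ge0$ in every divisor over the variety, so $\ell_P(\tau)\ge0$. If $P\not\subset\Sigma$, then $\ell_P(\tau)\ge1$. If $P\subset\Sigma$, then the number $\max(0,1-\ell_P(\tau))$ satisfies (\ref{bP}), and so it is at most $b_P$.

Step 3. The pair $(\mathcal Z,D)$ is lc. So $\mathcal E$ is nef by weak positivity \cite{Ca}, \cite[Theorem~1.1]{Fu}. Its determinant has nonnegative degree and maps nontrivially to a trivial bundle. Hence the determinant is trivial and the Pl\"ucker point of $\mathcal E_\eta$ is constant. Thus $\mathcal E_\eta=N\otimes\C(C)$ for some $N\subseteq H$.

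The ratios of $\mathcal E_\eta$ lie in $\FL_\eta$ and generate it. Therefore, for general $s\in C$, the field $\FL_s$ is the field of ratios of $N$. This contradicts the choice of $C$.
\end{proof}

\section{Geography}

We need a case of the geography of log models \cite{ShC}. The proof is the induction of \cite[Lemma~7.1]{BCHM}. We include it to show that abundance is not needed.

\begin{lemma}\label{geography}
Let $(X,B)$ be a $\Q$-factorial klt pair with a contraction $X\to Z$ such that $K_X+B\sim_\R0$ over $Z$. Let $\mathcal P$ be a polytope of effective $\R$-divisors, each of which is big over $Z$ or vertical. Then the divisors of $\mathcal P$ have only finitely many ample models over $Z$.
\end{lemma}

\begin{proof}
We show that $\mathcal P$ is a finite union of polytopes $\mathcal P_i$ with birational contractions $X\dashrightarrow X_i$ over $Z$, such that for each $D\in\mathcal P_i$ the contraction is $D$-nonpositive and $D$ is semiample on $X_i$ over $Z$. The ample model is then constant on the relative interior of each face of $\mathcal P_i$.

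We use induction on $\dim\mathcal P$, allowing $X$ and $Z$ to vary. By compactness it suffices to cover a neighborhood of a given $D_0\in\mathcal P$. For small $\varepsilon>0$, the pair $(X,B+\varepsilon D_0)$ has a good minimal model $X_0$ over $Z$. This holds by \cite{BCHM} if $D_0$ is big, and by \cite[Theorem~1.1]{HX}, \cite[Theorem~1.2]{Ha} if $D_0$ is vertical. This settles the case $\dim\mathcal P=0$.

Let $X_0\to Z_0$ be the ample model of $D_0$. After shrinking $\mathcal P$ around $D_0$, the map $X\dashrightarrow X_0$ is $D$-negative for all $D\in\mathcal P$. One of the morphisms $X_0\to Z_0$ and $Z_0\to Z$ is birational. So every member of $\mathcal P$ is big or vertical over $Z_0$.

Apply induction, on $X_0/Z_0$, to the facets of $\mathcal P$ which do not contain $D_0$. We get finitely many polytopes $\mathcal F_i$ and contractions $X_0\dashrightarrow X_i$. The divisor $D_0$ is the pullback of a divisor on $Z_0$ which is ample over $Z$. Hence there is $\lambda>0$ such that $(1-\lambda)D_0+\lambda D'$ is semiample on $X_i$ over $Z$, for every $i$ and every vertex $D'$ of $\mathcal F_i$. The convex hulls of $D_0$ and $(1-\lambda)D_0+\lambda\mathcal F_i$ are the required polytopes near $D_0$.
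\end{proof}

\section{Bounding flops and maps}

\begin{con}[Kawamata; see {\cite[Conjecture~1]{Sh}}]\label{conj}
Each log birational class contains only finitely many projective klt wlc models, up to log isomorphism.
\end{con}

The conjecture is known in general type \cite{BCHM} and, given good minimal models, for rationally connected $0$-pairs \cite{XuF}. It is usually approached through the cone conjecture for the fibers of the Iitaka contraction \cite{Ka}, \cite{LZ}, \cite{Li}.

\begin{df}[Boundedness along the fibers]\label{along}
Let $(Y,B)$ be a good model with Iitaka contraction $Y\to Z$ and generic fiber $Y_\eta$ of dimension $r$. The model is {\em bounded by $d$ along the fibers\/} if there are a $\Q$-Cartier $\Q$-divisor $A$ on $Y$, nef over $Z$, and a $\Q$-Cartier Weil divisor $A_0$ on $Y_\eta$, such that
$$
A|_{Y_\eta}\equiv A_0\quad\text{and}\quad 0<A_0^r\le d.
$$
For $r=0$ the condition is empty.
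\end{df}

No bound is imposed on the degree of $A$ on $Y$, or on its denominators.

Suppose that $dB$ is integral on $Y_\eta$. The divisor $A_0$ is semiample by the base point free theorem. Its ample model, with the images of $B$ and $A_0$, is a $d$-triple over $\C(Z)$. We call it the {\em associated triple}.

\begin{thm}\label{flops}
Fix a good model $(X,B)$ with an $\R$-boundary, and a positive integer $d$. Up to log isomorphism, there are only finitely many good models which are related to $(X,B)$ by a flop and are bounded by $d$ along the fibers.
\end{thm}

\begin{thm}\label{maps}
Fix a good model $(X,\Delta)$ with a $\Q$-boundary, and a positive integer $d$. Up to log isomorphism, there are only finitely many good models $(Y,B)$ such that
\begin{description}
\item{\rm (1)} $\dim Y=\dim X$, $\kappa(Y,B)=\kappa(X,\Delta)$, and $dB$ is integral;
\item{\rm (2)} there is a log map $(X,\Delta)\dashrightarrow(Y,B)$ of fiber degree at most $d$;
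\item{\rm (3)} $(Y,B)$ is bounded by $d$ along the fibers.
\end{description}
\end{thm}

Passing to a good minimal model does not change $R(X,\Delta)$. So in Theorem~\ref{maps} one can take for $(X,\Delta)$ any klt pair which has such a model.

Theorem~\ref{flops} contains the finiteness of bounded models of \cite{Sh}, \cite{Se2}. Indeed, let $A$ be very ample on $Y$, with $A^n$ and $(K_Y+B_Y)\cdot A^{n-1}$ bounded, where $n=\dim Y$. The base $Z$ is the same for all models. The pullback $N$ of a fixed very ample divisor on $Z$ has bounded degree $N\cdot A^{n-1}$. By the Khovanskii--Teissier inequalities, $N^{n-r}\cdot A^r$ is bounded too, and this number bounds the degree of a general fiber.

\begin{cor}\label{special}
Fix a positive integer $d$. Each of the following sets is finite up to log isomorphism.
\begin{description}
\item{\rm (1)} The klt wlc models $(Y,B)$ of general type, with integral $dB$, which admit a log map from a fixed klt pair with a $\Q$-boundary.
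\item{\rm (2)} The good models $(Y,B)$ of dimension $n$ and Kodaira dimension $n-1$, with integral $dB$, which admit a log map of degree at most $d$ from a fixed good model with a $\Q$-boundary and Kodaira dimension $n-1$.
\item{\rm (3)} The $n$-folds $Y$ with canonical singularities, $K_Y\sim0$, and an ample Weil divisor of volume at most $d$, which admit a dominant rational map of degree at most $d$ from a fixed $n$-fold of any Kodaira dimension.
\end{description}
\end{cor}

\begin{proof}
(1) If the set is not empty, then the fixed pair is of general type. It has a good minimal model by \cite{BCHM}. The pairs $(Y,B)$ are good by the base point free theorem. The fibers are points, so Theorem~\ref{maps} applies.

(2) Fix a closed point of degree $c$ on the generic fiber of the fixed model. Its image on $Y_\eta$ is a divisor $A_0$ of degree at most $cd$. Some rational multiple of any ample divisor on $Y$ has the same degree on $Y_\eta$. So $(Y,B)$ is bounded by $cd$ along the fibers, and Theorem~\ref{maps} applies.

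(3) Here $Y$ is birational to its root cover. Apply Proposition~\ref{hodge}.
\end{proof}

\begin{exs}
(1) The bound on the fiber degree is needed. An elliptic curve has infinitely many nonisomorphic quotients by finite subgroups, and each is polarized by a point.

(2) The bound on denominators is needed. Put $B_b=b([0]+[1]+[\infty])$ on $\PP^1$. The identity is a log map $(\PP^1,B_{3/4})\dashrightarrow(\PP^1,B_b)$ for all rational $b$ with $2/3<b\le3/4$.

(3) The klt condition cannot be replaced by lc. The blowups of $\PP^2$ at the points of a smooth cubic, with the strict transform of the cubic as the boundary, give infinitely many bounded crepant models \cite{Se2}.
\end{exs}

\begin{proof}[Proof of Theorem~\ref{flops}]
The use of translations and vertical divisors in Steps~3 and~4 goes back to Kawamata \cite{Ka}; compare \cite{LZ}, \cite{Li}.

Step 1. The group of flops. By \cite{BCHM} we may assume that $(X,B)$ is $\Q$-factorial and terminal. Let $f\colon X\to Z$ be the Iitaka contraction, and put $\FK=\C(Z)$.

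Choose a $\Q$-boundary $B'$ with the same support as $B$ and with $K_X+B'\sim_\Q0$ over $Z$. Take it so close to $B$ that $(X,B')$ is terminal, and that components with distinct multiplicities in $B$ have distinct multiplicities in $B'$. Let $\Gamma$ be the group of flops of the $0$-pair $(X_\eta,B'_\eta)$ over $\FK$.

We claim that every $\gamma\in\Gamma$ is an isomorphism of $X$ in codimension one which preserves $B$. Let $\omega$ be a volume form of degree $l$, and let $\nu$ be a rational top form on $Z$. For $\sigma=\omega\otimes\nu^l$ we have $\Div\sigma+lB'=f^*D$, where $D$ is a $\Q$-Cartier $\Q$-divisor on $Z$. Thus
\begin{equation}\label{sigma}
\ell_E(\sigma)=a(E;X,B')+\frac1l\ord_Ef^*D .
\end{equation}
In particular, the infimum of the weights of $\omega$ over any prime divisor $P\subset Z$ is finite.

Write $\gamma^*\omega=u\omega$ with $u\in\FK^*$. By Lemma~\ref{weights}(1), the forms $\omega$ and $u\omega$ have the same infimum of weights. So $\ord_Pu=0$ for all $P$, and $u$ is constant. By (\ref{sigma}), $\gamma$ preserves the log discrepancies of $(X,B')$. The prime divisors on $X$ are exactly the divisors with log discrepancy at most $1$. So $\gamma$ is small and preserves $B'$. By the choice of $B'$, it preserves $B$.

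Step 2. The class on the generic fiber. Let $(Y,B_Y)$ be a model as in the theorem, and let $A$ be as in Definition~\ref{along}. Choose a flop $\pi\colon X\dashrightarrow Y$. It identifies the bases of the Iitaka contractions. It is a birational contraction, because $(X,B)$ is terminal. We have $B_Y=\pi_*B$, and $\pi$ is also crepant for $B'$ and $\pi_*B'$. We may replace $\pi$ by $\pi\gamma$ for any $\gamma\in\Gamma$.

Enlarge $d$ so that $dB'$ is integral. The associated triple of $(Y,\pi_*B')$ receives a crepant birational map from $(X_\eta,B'_\eta)$. By Proposition~\ref{forms}, there are only finitely many such triples. Two crepant birational maps to the same triple differ by an element of $\Gamma$.

So we may assume that $\pi^*A\equiv M$ on $X_\eta$, where $M$ belongs to a fixed finite set of $\Q$-divisors on $X$, big over $Z$. Here $\pi^*$ is defined through a resolution of $\pi$. It suffices to treat one $M$.

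Step 3. Translations. Let $V\subseteq N^1(X/Z)$ be the real span of the vertical divisors. It contains the class of every $\Q$-divisor which is $\Q$-linearly trivial on $X_\eta$. Let $\mathcal A=\Aut^0(X_\eta,B'_\eta)$, so that $\mathcal A(\FK)\subseteq\Gamma$. By (P2),
$$
\tau\colon\mathcal A(\FK)\to N^1(X/Z)/V,\qquad a\mapsto[a^*M-M],
$$
is a homomorphism. Its values are classes of Weil divisors divided by a fixed integer. So its image is a lattice in the real subspace $W$ which it spans.

A multiple of $\pi^*A-M$ restricts to an element of $\Pic^0X_\eta$. By (P2), a further multiple has the form $k(a^*M-M)$ on $X_\eta$, with $k>0$ and $a\in\mathcal A(\FK)$. Hence the class of $\pi^*A-M$ modulo $V$ lies in $W$.

The connected group $\mathcal A$ acts trivially on $\Pic^0X_\eta$. Therefore, replacing $\pi$ by $\pi a$ adds $\tau(a)$ to this class. So we may assume that
$$
[\pi^*A]\in[M]+Q+V,
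$$
where $Q\subset N^1(X/Z)$ is a fixed compact set of classes which are numerically trivial on $X_\eta$.

Step 4. Finiteness. All classes of $[M]+Q$ are big over $Z$. Choose effective $\Q$-divisors $D_1,\dots,D_s$, big over $Z$, such that the convex hull of their classes contains a neighborhood of $[M]+Q$.

Choose also effective vertical divisors $G_1,\dots,G_t$ whose classes generate $V$ as a cone. This is possible because, for any vertical prime divisor $G$, the divisor $f^*H-G$ is effective and vertical for a suitable ample $H$ on $Z$.

The class $[\pi^*A]$ is an interior point of the cone generated by all $[D_i]$ and $[G_j]$. So this cone contains $[\pi^*(A+\varepsilon H_Y)]$, where $H_Y$ is ample on $Y$ and $\varepsilon>0$ is small. The divisor $A+\varepsilon H_Y$ is ample over $Z$. Hence $Y$ is the ample model of its pullback over $Z$.

For divisors which are big over $Z$, the ample model depends only on the numerical class up to scaling. Indeed, nonpositivity of a birational contraction is a numerical condition, and on these models relatively nef and big divisors are relatively semiample. Apply Lemma~\ref{geography} to the convex hull of the $D_i$ and $G_j$. There are only finitely many possibilities for $\pi\colon X\dashrightarrow Y$, and $B_Y=\pi_*B$.
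\end{proof}

\begin{proof}[Proof of Theorem~\ref{maps}]
Suppose that there is an infinite sequence of such models $(Y,B)$, pairwise not log isomorphic. We pass to infinite subsequences without changing the notation. Let $X\to T$ and $Y\to Z$ be the Iitaka contractions, and put $\FK=\C(T)$, $\FL=\C(Z)$. By Lemma~\ref{logmap}, $\FL\subseteq\FK$. The field $\FK$ is fixed, while $\FL$ depends on $Y$.

Step 1. The fiber over $\FK$. Let $F_Y$ be the associated triple of $(Y,B)$. It is defined over $\FL$. By Lemma~\ref{logmap}(2) and Proposition~\ref{forms}, we may assume that all triples $F_Y\otimes_\FL\FK$ are isomorphic. If $T$ is a point, then $\FL=\FK=\C$, and Steps~2 and~3 are not needed.

Step 2. The moduli parts come from one subfield. Embed the common geometric triple by its very ample polarization. This gives an orbit $O$ of a projective linear group in a product of Chow varieties over $\overline\FK$. Let $\FK_0\supseteq\C$ be the smallest field of definition of the closure of $O$.

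For each $Y$, the orbit has an $\FL$-point, so it is stable under $\Gal(\overline\FK/\FL)$. Hence $\FK_0\subseteq\FL$ for all $Y$. The orbit $O$ is the only open orbit in its closure, so it is defined over $\FK_0$. Therefore it has a point over a finite Galois extension $\FK_0'/\FK_0$.

This point gives a $0$-pair over $\FK_0'$, with a moduli part $\bM'$. Its Galois conjugates are geometrically isomorphic to it. By (A2), all conjugates of $\bM'$ are $\Q$-linearly equivalent. Taking the norm and using (A3), we find a smooth projective model $S$ of $\FK_0$, a base point free divisor $H$ on $S$, and an integer $q\ge2$, such that $\bM'$ is $\Q$-linearly equivalent to the pullback of $H/q$.

Over a finite extension of $\FL$, the triple $F_Y$ becomes a base change of this $0$-pair. By (A2) again, the moduli part of $Y\to Z$ is $\Q$-linearly equivalent to the pullback of $H/q$, as a b-divisor. Since there are countably many $Y$, we may choose one member $H$ of the linear system which is general with respect to all of them.

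Step 3. There are finitely many fields $\FL$. Let $H_Z$ be the trace on $Z$ of the pullback of $H$, and put $D=B_Z+H_Z/q$. By (A1) and Bertini's theorem, $(Z,D)$ is klt, $K_Z+D$ is ample, and
$$
a(P;Z,D)=a(P;Y/Z)-\frac1q\ord_PH
$$
for every divisor $P$ over $Z$.

The multiplicities of $B_Z$ have the form $1-c$, where $c$ is an lc threshold of an integral divisor for $(Y,B)$. By the ACC for lc thresholds \cite[Theorem~1.1]{HMX}, the multiplicities of $D$ lie in a DCC set independent of $Y$. By \cite[Theorem~1.3]{HMX}, there is an $m$, independent of $Y$, such that the degree $m$ part $N$ of $R(Z,D)$ gives a birational map of $Z$. Thus the ratios of $N$ generate $\FL$.

Choose a smooth projective model $T'$ of $\FK$ with a morphism to $S$, and a reduced simple normal crossing divisor $\Theta$ on it. We require $\Theta$ to contain the pullback of $H$ and all prime divisors $P'\subset T'$ with $a(P';X/T)\ne1$. This choice does not depend on $Y$.

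Let $\alpha\in N$ be nonzero, and let $P'\subset T'$ be a prime divisor over a divisor $P$ of $\FL$. Then
$$
\ell_{P'}(\alpha)\ge e(P'/P)\,a(P;Z,D)>0.
$$
If $P'\not\subset\Theta$, then $\ord_PH=0$, and Lemma~\ref{logmap}(3) gives
$$
\ell_{P'}(\alpha)\ge e(P'/P)\,a(P;Y/Z)\ge a(P';X/T)=1.
$$
Hence $N\subseteq H^0(T',m(K_{T'}+\Theta))$. By Proposition~\ref{subfields}, only finitely many fields $\FL$ occur. We may assume that $\FL$ is the same for all $Y$.

Step 4. The fiber over $\FL$. All triples $F_Y$ become isomorphic over a Galois closure of $\FK/\FL$. Their automorphism groups are finite. So the corresponding Galois cohomology set is finite, and we may assume that all $F_Y$ are isomorphic over $\FL$. We use these isomorphisms to identify the function fields of all $Y$.

Fix a smooth projective model $Y_0$ of this field, with a morphism to a smooth projective model $Z_0$ of $\FL$. We claim that the prime divisors $E\subset Y_0$ with $a(E;Y,B)<1$ belong to a finite set independent of $Y$.

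For horizontal $E$, the log discrepancy is determined by the common triple, and the claim is clear. If $T$ is a point, there are no other divisors. Otherwise, let $U\subseteq Z_0$ be a dense open subset which has a finite \'etale preimage in $T'\setminus\Theta$. For a prime divisor $P\subset U$, Lemma~\ref{logmap}(3) gives $a(P;Y/Z)\ge1$. So $a(E;Y,B)\ge1$ for every $E$ over $P$. Only finitely many vertical prime divisors of $Y_0$ do not dominate a prime divisor of $U$. This proves the claim.

Step 5. There are finitely many classes up to flops. The degrees of the log maps are now at most $d[\FK:\FL]$. By Lemma~\ref{logmap}(1), all log discrepancies of all $(Y,B)$ are at least some fixed rational $\varepsilon\in(0,1)$.

After blowing up $Y_0$, Step~4 gives a fixed reduced simple normal crossing divisor $\Sigma$ such that
$$
R(Y,B)\subseteq R(Y_0,(1-\varepsilon)\Sigma)
$$
for all $Y$. Take a log resolution $Y_1\to Y_0$ on which the positive part $\Sigma_1$ of the crepant subboundary has smooth support \cite[Proposition~2.36]{KM}. Then $(Y_1,\Sigma_1)$ is terminal, and $R(Y,B)\subseteq R(Y_1,\Sigma_1)$.

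For each $Y$ define a boundary $B_1$ on $Y_1$ as follows. A prime divisor of $Y_1$ which is also a divisor on $Y$ gets its multiplicity in $B$. Any other prime divisor gets its multiplicity in $\Sigma_1$. By (\ref{ring}), $0\le B_1\le\Sigma_1$. Since $dB$ is integral, there are only finitely many possibilities for $B_1$.

We have $R(Y,B)\subseteq R(Y_1,B_1)$ by construction. Conversely, a form of $R(Y_1,B_1)$ satisfies the pole condition for $B$ along every divisor of $Y$ which appears on $Y_1$. It is regular along the other divisors of $Y$, because $(Y_1,B_1)$ is terminal. So $R(Y,B)=R(Y_1,B_1)$.

We may assume that $B_1$ is the same for all $Y$. By (\ref{ring}), all pairs $(Y,B)$ then have the same log discrepancies. In other words, they are related by flops.

Step 6. All these models are bounded by $d$ along the fibers. By Theorem~\ref{flops}, they form finitely many log isomorphism classes, a contradiction.
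\end{proof}

\end{document}
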